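\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\logZ}{logZ}
\newcommand{\Astab}{\mathcal{A}\Stab}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbf{C}}
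\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ii}{\mathtt{i}}

\begin{document}

\title{Massless subcategories on K3 and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robotis and Vilches showed that a spherical bundle on a K3 surface of Picard rank one generates the massless subcategory of a strongly quasi-convergent path of stability conditions. We prove this for every spherical sheaf on every projective K3 surface. More generally, we characterize the subcategories that become massless at finite distance on a K3 or Enriques surface: they are those generated by a Dynkin configuration in the heart of a stability condition. For this we extend the Robotis--Vilches criterion to paths whose heart varies. As an application, we construct stability conditions on a quotient of the Kuznetsov component of every Enriques surface, nodal or not.
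\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland \cite{Br07} attaches to a triangulated category $\cD$ a complex manifold $\Stab(\cD)$. Along a path leaving this manifold, the masses of some objects may tend to zero. If the path is quasi-convergent in the sense of \cite{HLJR}, the rates of decay define a filtration of $\cD$ with pre-stability conditions on its graded pieces. Such data are the boundary points of the space $\Astab(\cD)$ of augmented stability conditions \cite{HLR}.

Robotis and Vilches \cite{RV} propose that, for a Calabi--Yau manifold, some of these boundary points describe degenerations of the mirror. On a K3 surface $S$, a massless spherical object should be mirror to a vanishing cycle. They construct three kinds of paths \cite[Thm.~C]{RV}. The massless subcategory is generated by $\mathcal O_S$, by the sheaves $\mathcal O_{C_i}(-1)$ of an ADE contraction, or, if $S$ has Picard rank one, by a given spherical bundle. This leaves the question of which subcategories can become massless in general.

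\subsection{Main results}
Our first result removes the hypothesis on the Picard rank. Strong quasi-convergence is meant in the sense of Definition~\ref{D:strong}.

\begin{introthm}\label{T:A}
Let $S$ be a projective K3 surface. Let $E$ be a spherical sheaf or, more generally, a spherical object in the heart of some $\sigma\in\Stab^\dagger(S)$. Then there is a strongly quasi-convergent path in $\Stab^\dagger(S)$ with associated filtration $0\subset\langle E\rangle\subset\Db(S)$. In particular, $\Db(S)/\langle E\rangle$ admits a stability condition.
\end{introthm}

The proof in \cite{RV} uses that spherical bundles are slope stable in Picard rank one. In higher rank there are spherical bundles that are not slope semistable for any polarization \cite{LL}. We move the imaginary part of the charge along a line until it vanishes on $E$. Whenever $E$ is about to leave the heart, we reflect the real part in a root. Each reflection decreases a variant of the mass of $E$, and this makes the process finite.

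Next we turn to the general criterion \cite[Thm.~B]{RV}. It assumes that $\Im Z_t$ is constant, that $Z_t$ is analytic at infinity, and that a support property holds. The first assumption fixes the heart and fails for a general analytic arc of charges. It can be omitted.

\begin{introthm}[= Theorem~\ref{T:criterion}]\label{T:B}
Let $\sigma_\bullet$ be a path in $\Stab(\cD)$ whose charge is analytic at infinity and which satisfies the support property \ref{B2}. Then the Harder--Narasimhan filtration of every object is constant for large $t$, and $\sigma_\bullet$ is strongly quasi-convergent.
\end{introthm}

Now let $X$ be a K3 or Enriques surface. We say that a path in $\Stab^\dagger(X)$ is \emph{at finite distance} if its charge is analytic at infinity and the real and imaginary parts of $Z_\infty$ span a positive plane for the Mukai pairing. In the mirror picture for K3 surfaces, these are the degenerations to surfaces with ADE singularities.

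We describe their limits by \emph{Dynkin configurations} (Definition~\ref{D:Dynkin}). On a K3 surface, this means pairwise Hom-orthogonal spherical objects in the heart of some $\sigma\in\Stab^\dagger(X)$ whose $\Ext^1$-graph is a union of ADE diagrams.

\begin{introthm}[= Proposition~\ref{P:finite} and Theorem~\ref{T:realize}]\label{T:C}
Let $X$ be a K3 or Enriques surface.
\begin{enumerate}
\item Every path at finite distance is strongly quasi-convergent. Its massless subcategory is $\langle E_i,E_i\otimes\omega_X:1\le i\le n\rangle$ for some Dynkin configuration $E_1,\dots,E_n$.
\item Every Dynkin configuration arises in this way, with arbitrarily prescribed orders of vanishing for the masses of the $E_i$.
\end{enumerate}
\end{introthm}

Part (2) produces all the filtrations of \cite[Thms.~C and~E]{RV}. It also gives the following statement, which was proved for unnodal surfaces in \cite[Thm.~E]{RV} and suggested for nodal ones in \cite[\S1.2]{RV}.

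\begin{introthm}\label{T:D}
Let $T$ be any Enriques surface, and let $L_1,\dots,L_{10}$ be the exceptional collection of line bundles defining the Kuznetsov component $\Ku(T)$, as recalled in Section~\ref{S:applications}. There is a strongly quasi-convergent path in $\Stab^\dagger(T)$ with associated filtration
\[
0\subset\langle L_i,L_i\otimes\omega_T:1\le i\le 10\rangle\subset\Db(T).
\]
Hence the quotient of $\Ku(T)$ by the projections of the $L_i\otimes\omega_T$ admits a stability condition.
\end{introthm}

One would like to have Theorem~\ref{T:A} for all spherical objects. In Picard rank one it does cover them all, since each is then stable for some $\sigma$; see \cite{BB} and \cite[App.~A]{Ou}. We do not decide whether every spherical object lies in the heart of a stability condition in higher Picard rank.

\subsection{Relations to other work}
Limits with massless objects are also studied in \cite{Bo,BPPW}. Kikuta, Koseki and Ouchi \cite{KKO} construct lax stability conditions for spherical bundles whose classes satisfy numerical conditions; here the object is prescribed, and not only its class. For an ADE contraction of a K3 surface, Chou \cite{Ch} obtains every numerical stability condition on the singular surface from a quasi-convergent path with constant heart. The stabilization in Theorem~\ref{T:B} is the behavior modeled by Bayer's polynomial stability conditions \cite{Ba}.

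Our construction uses Mukai's lemma on rigid objects \cite{Mu}. It also uses that a simple object cannot be both a proper subobject and a quotient of an object with only scalar endomorphisms. Arguments of this kind underlie the classification of spherical objects in ADE categories \cite{BDL,HW}. The idea of moving through the stability manifold of a K3 surface while controlling an invariant of a fixed object goes back to Bayer and Bridgeland \cite{BB}, who use the width. Fan, Lee and Li \cite{FLL} use the mass.

\subsection{Structure of the paper}
Section~\ref{S:prelim} recalls the definitions. Theorem~\ref{T:B} is proved in Section~\ref{S:criterion} and Theorem~\ref{T:C} in Section~\ref{S:surfaces}. We deduce Theorems~\ref{T:A} and~\ref{T:D} in Section~\ref{S:applications}.

\subsection*{Notation and conventions}
Surfaces are projective over $\bC$, and $\Stab^\dagger(X)$ is the component containing the stability conditions of \cite{Br08,AB}. We write $\langle-\rangle$ for the triangulated hull and $\hom$ for $\dim\Hom$. The heart of $\sigma=(Z,\cP)$ is $\cP(0,1]$. The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan (HN) factors.

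\section{Preliminaries}\label{S:prelim}

Stability conditions satisfy the support property with respect to a fixed map $v\colon \mathrm K_0(\cD)\twoheadrightarrow\Lambda$, and $\|\cdot\|$ is a norm on $\Lambda_\bR$. The extremal phases $\phi^\pm(E)$ and the mass $m(E)$ are continuous on $\Stab(\cD)$. Stability of an object is an open condition \cite[\S9]{Br08}. We also need the following standard fact.

\begin{lem}[{\cite[Lem.~4.1]{RV}}]\label{L:heart}
If $\Im Z$ is constant along a path in $\Stab(\cD)$, then so is the heart.
\end{lem}

\subsection{Quasi-convergent paths}
Let $\sigma_\bullet\colon[t_0,\infty)\to\Stab(\cD)$ be a path. A nonzero object $G$ is \emph{limit semistable} if $\phi_t^+(G)-\phi_t^-(G)\to0$. For large $t$ its phases then select a logarithm $\logZ_t(G)$ of $Z_t(G)$. The path is \emph{quasi-convergent} \cite{HLJR} if two conditions hold:
\begin{enumerate}
\item every object has a finite filtration by limit semistable objects, with decreasing phases whose gaps stay bounded away from zero as $t\to\infty$;
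\item for limit semistable $G,G'$, the difference $\logZ_t(G)-\logZ_t(G')$ either converges or tends to infinity with a limiting direction.
\end{enumerate}

For the paths considered here, every limit semistable object satisfies
\begin{equation}\label{E:asymp}
\logZ_t(G)=-\nu\log t+\mathrm{const}+o(1)
\end{equation}
for an integer $\nu\ge0$, its \emph{order}. In this case \cite[Thm.~A]{HLJR} says the following. The objects whose limit HN factors have order at least $\nu$ form a thick subcategory $\cD_{\ge\nu}$. The quotient $\cG_\nu=\cD_{\ge\nu}/\cD_{\ge\nu+1}$ carries a pre-stability condition $\tau_\nu$ with charge $\lim t^\nu Z_t$. Its semistable objects of phase $\phi$ are the images of the limit semistable objects of order $\nu$ and limiting phase $\phi$.

We call $\{\cD_{\ge\nu}\}$ the \emph{associated filtration} and $\cD_{\ge1}$ the \emph{massless subcategory}.

\subsection{Strong quasi-convergence}
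For $0\ne\bar E\in\cG_\nu$, put
\[
\check\phi^+_t(\bar E)=\inf\phi_t^+(E),\qquad \check\phi^-_t(\bar E)=\sup\phi_t^-(E),\qquad \check m_t(\bar E)=\inf m_t(E),
\]
where $E$ runs over the lifts of $\bar E$ to $\cD_{\ge\nu}$.

\begin{defn}\label{D:strong}
A quasi-convergent path satisfying \eqref{E:asymp} is \emph{strongly quasi-convergent} if the following hold for every $\nu$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The pre-stability condition $\tau_\nu$ has the support property with respect to the torsion-free part of $v(\cD_{\ge\nu})/v(\cD_{\ge\nu+1})$.
\item\label{S2} Every $\tau_\nu$-stable object has a lift that is $\sigma_t$-stable for all large $t$.
\item\label{S3} We have $\check\phi^\pm_t(\bar E)\to\phi^\pm_{\tau_\nu}(\bar E)$ uniformly over all nonzero $\bar E$, and $t^\nu\check m_t(\bar E)/m_{\tau_\nu}(\bar E)\to1$ uniformly over all $\tau_\nu$-stable $\bar E$.
\end{enumerate}
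\end{defn}

By \ref{S1}, the filtration, the $\tau_\nu$ and the points $-\nu\in\bC$ with $\cG_\nu\ne0$ form an augmented stability condition, the limit of the path.

\begin{rem}
Definition~\ref{D:strong} follows the conditions checked in \cite[\S4.2]{RV}. The cross-ratio condition listed there is automatic under \eqref{E:asymp}. One point differs: \cite{RV} states the uniform estimates without choosing lifts and without restricting the masses to stable objects. Some restriction is necessary. Along the path of \cite{RV} on which $\mathcal O_S$ becomes massless, the objects $\mathcal O_x\oplus\mathcal O_S[1]^{\oplus n}$ are semistable and have the same image in $\cG_0$, but their masses at a fixed time are unbounded. We claim uniformity only in the form \ref{S3}.

For the relation with convergence in $\Astab(\cD)$, see \cite[Prop.~5.21]{HLR}. No proof below uses the topology of that space. The paths constructed for Theorems~\ref{T:A}, \ref{T:C}(2) and~\ref{T:D} also satisfy the hypotheses (A1)--(A3) of \cite[Thm.~B]{RV}.
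\end{rem}

\section{Quasi-convergent paths from complex variation of charge}\label{S:criterion}

Let $\sigma_\bullet\colon[t_0,\infty)\to\Stab(\cD)$ be a path. We are free to enlarge $t_0$, and we assume the following.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The charge is a convergent series $Z_t=\sum_{n\ge0}a_nt^{-n}$ with $a_n\in\Hom(\Lambda,\bC)$. We call $\nu(v)=\inf\{n:a_n(v)\ne0\}$ the \emph{order} of $v\in\Lambda$.
\item\label{B2} There is $C>0$ such that $|Z_t(F)|\ge C\,t^{-\nu(F)}\|v(F)\|$ for all $t\ge t_0$ and all $\sigma_t$-stable $F$.
\end{enumerate}
When $\Im Z_t$ is constant, these follow from (A2) and (A3) of \cite{RV}.

\begin{thm}\label{T:criterion}
Assume \ref{B1} and \ref{B2}. Then the HN filtration of each object is constant for large $t$, and $\sigma_\bullet$ is strongly quasi-convergent. After enlarging $t_0$, for any $t\ge t_0$ the category $\cD_{\ge\nu}$ consists of the objects whose $\sigma_t$-stable factors have order at least $\nu$.
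\end{thm}

\subsection{Finiteness of wall-crossing}
Since $\Lambda$ has finite rank, the order takes finitely many finite values. Hence there is $K$ such that, for $v$ of finite order $\nu$,
\[
|t^\nu Z_t(v)-a_\nu(v)|\le K\|v\|/t,\qquad |\partial_t(t^\nu Z_t(v))|\le K\|v\|/t^2.
\]
Put $c=K/C$ and enlarge $t_0$ so that $c/t_0\le 1/100$. By \ref{B2}, the class $v$ of a $\sigma_t$-stable object of order $\nu$ satisfies
\begin{equation}\label{E:basic}
\Big|\frac{a_\nu(v)}{t^\nu Z_t(v)}-1\Big|\le\frac ct,\qquad |\partial_t\arg Z_t(v)|\le\frac c{t^2},\qquad |a_\nu(v)|\ge\frac C2\|v\|.
\end{equation}
The next lemma takes the place of a constant heart.

\begin{lem}\label{L:drift}
For $E\ne0$ and $s,t\ge t_0$ we have $|\phi_s^\pm(E)-\phi_t^\pm(E)|\le c\,|1/s-1/t|$.
\end{lem}

\begin{proof}
On a compact interval the mass of $E$ is bounded, so by \ref{B2} its stable factors have only finitely many classes. Let $t_k\to t$. After passing to a subsequence, $\phi^+_{t_k}(E)$ is the phase of a $\sigma_{t_k}$-stable object of a fixed class $v$. Then $Z_t(v)\ne0$ by \ref{B2}. The difference quotients of $\phi^+(E)$ along the subsequence tend to $\pi^{-1}\partial_t\arg Z_t(v)$, which has absolute value at most $c/t^2$ by \eqref{E:basic} and continuity. This bounds all Dini derivatives of the continuous function $\phi^+_t(E)$, and the claim follows. The proof for $\phi^-$ is the same.
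\end{proof}

Call $E\ne0$ \emph{narrow} if $\phi_s^+(E)-\phi_s^-(E)\le1/4$ for some $s\ge t_0$.

\begin{lem}\label{L:finite}
\begin{enumerate}
\item There is $C'$ with the following property. If $E$ is narrow and $F_1,\dots,F_k$ are its $\sigma_t$-stable factors for some $t\ge t_0$, then $\sum_j\|v(F_j)\|\le C'\|v(E)\|$ and $\min_j\nu(F_j)=\nu(E)$.
\item For any $E\ne0$, the $\sigma_t$-stable factors of $E$ have finitely many classes as $t$ ranges over $[t_0,\infty)$. Their least order is independent of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{L:drift} and \eqref{E:basic}, the leading coefficients $a_{\nu(F_j)}(F_j)$ lie in a sector of angle $\pi/2$. Therefore, for each $\nu$,
\[
\frac{C}{2\sqrt2}\sum_{\nu(F_j)=\nu}\|v(F_j)\|\le\Big|\sum_{\nu(F_j)=\nu}a_\nu(F_j)\Big|=\Big|a_\nu\Big(v(E)-\sum_{\nu(F_j)<\nu}v(F_j)\Big)\Big|.
\]
Induction on $\nu$ gives the bound. Taking $\nu=\min_j\nu(F_j)$ gives $a_\nu(E)\ne0$, which proves the second claim.

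(2) Let $E_j$ be the $\sigma_{t_0}$-truncation of $E$ to the phases in $(j/8,j/8+1/4]$. Finitely many $E_j$ are nonzero, and these are narrow. Given $\phi$, choose $j$ with $|\phi-(j+1)/8|\le1/16$. By Lemma~\ref{L:drift}, the parts of $E$ above and below this window have $\sigma_t$-phases greater than $\phi$ and less than $\phi$, respectively. So $E$ and $E_j$ have the same $\sigma_t$-HN factor of phase $\phi$, and finiteness follows from (1).

For $t'$ close to $t$, the $\sigma_{t'}$-HN filtration of $E$ refines the $\sigma_t$-HN filtration, whose factors are narrow. By (1), the least order is therefore locally constant in $t$.
\end{proof}

\begin{lem}\label{L:eventual}
For every $v\in\Lambda$ there is $t(v)$ such that an object of class $v$ which is $\sigma_s$-stable for one $s\ge t(v)$ is $\sigma_t$-stable for all $t\ge t(v)$.
\end{lem}

\begin{proof}
Consider the finitely many $w\in\Lambda$ with $\|w\|\le C'\|v\|$. By \ref{B1} we can choose $t(v)$ so that each function $\Im\big(Z_t(w)\overline{Z_t(v)}\big)$ either vanishes identically or has no zero on $[t(v),\infty)$.

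Let $F$ be an object as in the statement. The set of $t\ge t(v)$ at which $F$ is stable is open. At a limit point of this set, $F$ is semistable, and by Lemma~\ref{L:finite}(1) its Jordan--H\"older factors have classes among the $w$. Their charges are thus aligned for all $t$. Near the limit point these factors remain stable and of equal phase. Since $F$ is stable at some nearby times, there is only one factor. So the set is also closed.
\end{proof}

\subsection{Strong quasi-convergence}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Fix $E\ne0$, and let $\Sigma$ be the finite set of classes in Lemma~\ref{L:finite}(2). Choose $s\ge\max_{v\in\Sigma}t(v)$ so large that, for $v,w\in\Sigma$, the function $\Im\big(Z_t(w)\overline{Z_t(v)}\big)$ vanishes identically or nowhere on $[s,\infty)$. The $\sigma_s$-stable factors of $E$ then remain stable for $t\ge s$, and the order of their phases does not change. So the HN filtration of $E$ is constant for $t\ge s$.

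The phases of these factors converge by Lemma~\ref{L:drift}. Grouping the factors with the same limit gives a limit HN filtration. A limit semistable object $G$ has convergent phases and $Z_t(G)\sim a_\nu(G)t^{-\nu}$ with $\nu=\nu(G)$, so \eqref{E:asymp} holds. Thus $\sigma_\bullet$ is quasi-convergent and $\tau_\nu$ has charge $a_\nu$. The description of $\cD_{\ge\nu}$ follows from Lemma~\ref{L:finite}.

Let $\bar E$ be $\tau_\nu$-stable of phase $\phi$, and lift it to a limit semistable object. For large $t$, the stable factors of this lift are independent of $t$ and have limiting phase $\phi$. Their images in $\cG_\nu$ are zero or semistable of phase $\phi$. Exactly one factor $F$ has nonzero image, and this image is $\bar E$. This proves \ref{S2}. Letting $t\to\infty$ in \ref{B2} gives $|a_\nu(F)|\ge C\|v(F)\|$, which proves \ref{S1}.

We turn to \ref{S3}. For all $t\ge t_0$ we have $t^\nu|Z_t(F)|\le(1+c/t)|a_\nu(F)|$, and the $\sigma_t$-phases of $F$ lie within $c/t$ of $\phi$. On the other hand, let $E$ be any lift of $\bar E$. Summing the first inequality of \eqref{E:basic} over its $\sigma_t$-stable factors of order $\nu$ gives $|a_\nu(E)|\le(1+c/t)t^\nu m_t(E)$. Hence
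\[
\frac1{1+c/t}\le\frac{t^\nu\check m_t(\bar E)}{m_{\tau_\nu}(\bar E)}\le\frac{1+c/t}{\cos(\pi c/t)}.
\]

Finally, let $\bar E\ne0$ be arbitrary. Every lift $E$ satisfies $\lim\phi^+_t(E)\ge\phi^+_{\tau_\nu}(\bar E)$ and $\lim\phi^-_t(E)\le\phi^-_{\tau_\nu}(\bar E)$. Both become equalities once we remove the initial and final limit HN factors lying in $\cD_{\ge\nu+1}$. By Lemma~\ref{L:drift}, we get $|\check\phi_t^\pm(\bar E)-\phi^\pm_{\tau_\nu}(\bar E)|\le c/t$.
\end{proof}

\section{K3 and Enriques surfaces}\label{S:surfaces}

\subsection{Generalities}
Let $X$ be a K3 or Enriques surface and $\Lambda=\mathrm K^{\mathrm{num}}(X)$. The Mukai pairing $(-,-)=-\chi$ is symmetric of signature $(2,\rho(X))$. We use it to identify $\Lambda_\bR$ with its dual, and write charges as $Z=x+\ii y$ with $x,y\in\Lambda_\bR$. Put
\[
\Delta=\{\delta\in\Lambda:\delta^2\in\{-1,-2\}\},\qquad \iota=-\otimes\omega_X.
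\]
Serre duality reads $\Ext^2(E,F)\cong\Hom(F,\iota E)^\vee$. Every $\sigma\in\Stab^\dagger(X)$ is fixed by $\iota$, and its stable objects satisfy $v^2\ge-2$ \cite[\S\S5.1, 6.3]{RV}.

We call $Z$ \emph{positive} if $x,y$ span a positive definite plane $P$. Write $v_P$ for the projection of $v$ to $P$. Then $\|v\|_P^2=2v_P^2-v^2$ is a Euclidean norm, and
\begin{equation}\label{E:majorant}
|(v,w)|\le\|v\|_P\|w\|_P,\qquad \|v\|_P^2\le\gamma|Z(v)|^2-v^2,
\end{equation}
where $\gamma$ is a continuous function of the Gram matrix of $x,y$.

\begin{lem}[{cf.\ \cite[\S8]{Br08}}]\label{L:cover}
Let $Z$ be positive. The nonzero $v\in\Lambda\cap\ker Z$ with $v^2\ge-2$ form a finite subset of $\Delta$. There is $C>0$ such that $|Z'(v)|\ge C\|v\|$ for all other $v\in\Lambda$ with $v^2\ge-2$ and all $Z'$ near $Z$. The map $\Stab^\dagger(X)\to\Hom(\Lambda,\bC)$ is a covering, possibly with empty fibers, over the positive charges that vanish nowhere on $\Delta$.
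\end{lem}

\begin{proof}
By \eqref{E:majorant}, all but finitely many $v$ with $v^2\ge-2$ satisfy $2\gamma|Z(v)|^2\ge\|v\|_P^2$. Since $\ker Z$ is negative definite, the first two claims follow. The support property is thus locally uniform in the charge, and Bridgeland's deformation theorem gives the covering property as in \cite[Prop.~8.3]{Br08}.
\end{proof}

\begin{defn}\label{D:Dynkin}
A \emph{Dynkin configuration} consists of objects $E_1,\dots,E_n$ in the heart of some $\sigma\in\Stab^\dagger(X)$ with positive charge, such that:
\begin{enumerate}
\item $\End(E_i)=\bC$, and every nonzero map $E_i\to\iota E_i$ is an isomorphism;
\item $\Hom(E_i,E_j)=\Hom(E_i,\iota E_j)=0$ for $i\ne j$;
\item the matrix $(\chi(E_i,E_j))$ is positive definite.
\end{enumerate}
\end{defn}

On a K3 surface, every $\sigma\in\Stab^\dagger(X)$ has positive charge \cite[Thm.~1.1]{Br08}. In general, (2) gives $\chi(E_i,E_j)=-\dim\Ext^1(E_i,E_j)\le0$ for $i\ne j$.

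\begin{lem}\label{L:bricks}
Let $\cA$ be the heart of some $\sigma\in\Stab^\dagger(X)$ with positive charge.
\begin{enumerate}
\item Suppose that $E\in\cA$ satisfies Definition~\ref{D:Dynkin}(1) and $v(E)^2<0$. Then $\Ext^1(E,E)=0$. Moreover, $v(E)^2=-2$ if $\iota E\cong E$, and $v(E)^2=-1$ otherwise.
\item Let $\cB\subset\cA$ be a full abelian subcategory preserved by $\iota$. Suppose that its classes lie in a negative definite sublattice, and that some linear form is positive on all its nonzero objects. Then representatives of the $\iota$-orbits of simple objects of $\cB$ form a Dynkin configuration. In particular, their classes are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $v(E)^2=\dim\Ext^1(E,E)-1-\hom(E,\iota E)$. So it suffices to show that $v(E)^2$ is even when $\iota E\cong E$. On a K3 surface the lattice is even. On an Enriques surface $v(E)^2\equiv\operatorname{rank}E\pmod 2$, and comparing determinants shows that the rank is even.

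(2) Schur's lemma gives the first two conditions of Definition~\ref{D:Dynkin}. The classes are therefore pairwise non-acute for the Euclidean form $\chi$, and they lie in an open half-space. Such vectors are linearly independent, which gives the third condition.
\end{proof}

\begin{prop}\label{P:finite}
A path at finite distance satisfies \ref{B1} and \ref{B2}, and so is strongly quasi-convergent. Its massless subcategory is $\langle E_i,\iota E_i:1\le i\le n\rangle$ for a Dynkin configuration $E_1,\dots,E_n$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{L:cover} to $Z_\infty$. It gives \ref{B2} for the stable objects of order zero, and shows that the other stable objects have finitely many classes. For each of these classes, $t^\nu Z_t(v)\to a_\nu(v)\ne0$. So \ref{B2} holds for large $t_0$.

Fix a large $t$. By Theorem~\ref{T:criterion}, $\sigma_t$ restricts to $\cD_{\ge1}$, with heart $\cB=\cD_{\ge1}\cap\cP_t(0,1]$. The stable objects of $\cB$ have finitely many classes. Hence the imaginary part of a small rotation of $Z_t$ is bounded below by a positive constant on the nonzero objects of $\cB$. Thus $\cB$ has finite length, its simple objects generate $\cD_{\ge1}$, and Lemma~\ref{L:bricks}(2) applies.
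\end{proof}

We will change the real part of a charge in the following way.

\begin{lem}\label{L:detour}
Let $\sigma_t$, for $t\in[t_1-\epsilon,t_1]$, be a path in $\Stab^\dagger(X)$ with charges $x+\ii y_t$. Suppose that $y_t$ is affine in $t$ and that no element of $\Delta$ is orthogonal to all $y_t$. Let $x'$ be such that the segment from $x+\ii y_{t_1}$ to $x'+\ii y_{t_1}$ consists of positive charges, and $x'+\ii y_{t_1}$ vanishes nowhere on $\Delta$. After shrinking $\epsilon$, there is a path $\sigma'_t$ in $\Stab^\dagger(X)$ on the same closed interval, with charges $x'+\ii y_t$, such that $\sigma_t$ and $\sigma'_t$ have the same heart for $t<t_1$.
\end{lem}

\begin{proof}
For small $\epsilon$, the rectangle of charges $(1-\lambda)x+\lambda x'+\ii y_t$ with $0\le\lambda\le1$ consists of positive charges. By Lemma~\ref{L:cover} and compactness, only finitely many $\delta\in\Delta$ are killed by one of them. Each such $\delta$ is orthogonal to $y_t$ for only one $t$. So after shrinking $\epsilon$, no charge with $t<t_1$ vanishes on $\Delta$. By the covering property we can lift this part of the rectangle together with the corner $x'+\ii y_{t_1}$. Now apply Lemma~\ref{L:heart}.
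\end{proof}

\subsection{Keeping a configuration in the heart}
Throughout this subsection, $E_1,\dots,E_n$ is a Dynkin configuration with classes $v_i$. We assume that $E_i\in\cP_\sigma(0,1)$ for some $\sigma\in\Stab^\dagger(X)$ with positive charge $x+\ii y$. Call a vector in $\Lambda_\bR$ \emph{generic} if it is orthogonal to no nonzero element of $\Lambda$. Fix
\[
\xi=\sum_ic_iv_i\quad\text{with all } c_i>0,\qquad y_t=y+t\xi,
\]
and assume the following for $0\le t<1$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} We have $y_t(v_i)>0$ for all $i$.
\item\label{b} The lattice $\Lambda\cap y_t^\perp$ has rank at most one, and $y_t$ is generic for rational $t$.
\end{enumerate}

\begin{prop}\label{P:transport}
There are $x'$, $\epsilon>0$ and a path $\sigma_t$ in $\Stab^\dagger(X)$, for $t\in[1-\epsilon,1]$, with positive charges $x'+\ii y_t$, such that $E_i\in\cP_t(0,1)$ for all $i$ and all $t<1$.
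\end{prop}

The quantity that we control is the \emph{horizontal mass} $h_\sigma(E)=\sum_j|\Re Z(A_j)|$, where the $A_j$ are the HN factors of $E$. We put $h(\sigma)=\sum_ic_ih_\sigma(E_i)$. The horizontal mass has three properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} It is constant along paths with constant $\Re Z$. Indeed, it is the sum of $-\Re Z$ over the cohomology objects for the heart $\cP(1/2,3/2]$, and this heart is constant by Lemma~\ref{L:heart} applied after a rotation.
\item\label{H2} Let $\cA$ be $\cP(0,1]$ or $\cP[0,1)$, and let $E\in\cA$. Then
\[
h_\sigma(E)=x(E)+2\max_{T\subset E}\big(-x(T)\big)=-x(E)+2\max_{E\twoheadrightarrow Q}x(Q),
\]
with subobjects and quotients taken in $\cA$. The maxima are attained by truncating $E$ at phase $1/2$.
\item\label{H3} Replacing $x$ by $x+by$ through the action of $\mathrm{GL}_2^+(\bR)^\sim$ preserves $\cP(0,1)$. For $E\in\cP(0,1)$, it changes $h_\sigma(E)$ by at most $|b|\,y(E)$.
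\end{enumerate}

For $s\in\Delta$, put $\kappa_s(v)=2(v,s)/s^2$. The reflection $v\mapsto v-\kappa_s(v)s$ is an integral isometry of $\Lambda$. The next lemma is the main step.

\begin{lem}\label{L:reflect}
Let $0<t_1<1$, and let $\sigma_t$, for $t\in[t_1-\epsilon,t_1]$, be a path in $\Stab^\dagger(X)$ with positive charges $x+\ii y_t$ and $x$ generic. Suppose that all $E_i$ lie in $\cP_t(0,1)$ for $t<t_1$, but that this fails at $t_1$. Then there are $s\in\Delta\cap y_{t_1}^\perp$ and $\sigma'\in\Stab^\dagger(X)$ such that:
\begin{enumerate}
\item the charge of $\sigma'$ is $x'+\ii y_{t_1}$, where $x'$ is the reflection of $x$ in $s$;
\item all $E_i$ lie in $\cP_{\sigma'}(0,1)$;
\item $\kappa_s(\xi)>0$ and $|x(s)|\le\max_ih_{\sigma_{t_1}}(E_i)$;
\item $h(\sigma')\le h(\sigma_{t_1})-|x(s)|\,\kappa_s(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\cP=\cP_{t_1}$. All $E_i$ lie in $\cP[0,1]$, and one of them has $\phi^+=1$ or $\phi^-=0$. We first treat the case $\phi^+(E_k)=1$.

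\emph{Step 1: the objects of phase one.}
Choose a stable $S\in\cP(1)$ with $\Hom(S,E_k)\ne0$. Put $s=v(S)$ and $a=-x(s)$, so that $0<a\le h_{\sigma_{t_1}}(E_k)$. For $t<t_1$ close to $t_1$, the object $S$ is still stable, so $\phi_t(S)\le\phi_t^+(E_k)<1$. Hence $y_t(s)>0$ for $t<t_1$, that is, $(\xi,s)<0$.

By \ref{b}, the class of every stable object of $\cP(1)$ is a positive multiple of $s$. So the stable objects of $\cP(0)$ have negative phase just before $t_1$, and they receive no nonzero map from any $E_i$. Thus all $E_i$ lie in $\cA:=\cP(0,1]$.

Let $Y\subset E_k$ be the HN factor of phase one, with quotient $F$. Then $\Hom(Y,F)=0$ and $\Ext^2(F,Y)=\Hom(Y,\iota F)^\vee=0$. Following Mukai, we consider
\[
\Ext^1(E_k,Y)\twoheadrightarrow\Ext^1(Y,Y)\hookrightarrow\Ext^1(Y,E_k).
\]
The composite factors through $\Ext^1(E_k,E_k)$, which vanishes by Lemma~\ref{L:bricks}(1). So $\Ext^1(Y,Y)=0$ and $\chi(Y,Y)>0$. It follows that $s\in\Delta$ and $\kappa_s(\xi)>0$, which proves (3).

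Every stable $S'\in\cP(1)$ now has class $s$, because $v(S')^2\ge-2$. Then $\chi(S,S')>0$, so $S'\cong S$ or $S'\cong\iota S$. Let $\bS$ be the direct sum of these one or two objects, which are simple in $\cA$. By Lemma~\ref{L:bricks}(1),
\begin{equation}\label{E:kappa}
\kappa_s(Q)=\chi(\bS,Q)\le\hom(\bS,Q)+\hom(Q,\bS)\qquad\text{for all }Q\in\cA.
\end{equation}

We claim that $\Hom(E_i,\bS)=0$ for all $i$. Otherwise $E_i$ surjects onto $S$ or $\iota S$, which embeds in $E_k$ or $\iota E_k$. By Definition~\ref{D:Dynkin} the composite is an isomorphism. Then $y_{t_1}(v_i)=0$, contrary to \ref{a}.

\emph{Step 2: the reflection.}
Let $x'=x+a\kappa_s$. This is the reflection of $x$ in $s$, so it is generic, and $x'(s)=a$. Along the segment from $x$ to $x'$, the pairing with $y_{t_1}$ is constant and the square is at least $x^2$. So Lemma~\ref{L:detour} gives a path $\sigma'_t$. Put $\sigma'=\sigma'_{t_1}$ and $\cA'=\cP_{\sigma'}[0,1)$.

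We claim that $\cA'=\cA$. For $t<t_1$, let $\cA_t$ be the common heart of $\sigma_t$ and $\sigma'_t$. The stable objects of $\cP(1)$ and of $\cP_{\sigma'}(0)$ have class $s$, and $y_t(s)>0$. By openness of stability, any given object of $\cA$ or of $\cA'$ therefore lies in $\cA_t$ for $t$ close to $t_1$. Apply this to an object of $\cA$ and to its cohomology objects with respect to $\cA'$. This gives $\cA\subset\cA'$, and so the two hearts are equal.

In particular $E_i\in\cP_{\sigma'}[0,1)$. The stable objects of $\cP_{\sigma'}(0)$ are $S$ and $\iota S$, and $\Hom(E_i,\bS)=0$. This proves (1) and (2).

\emph{Step 3: the estimate.}
Let $E=E_i$, and let $T\subset E$ be a subobject in $\cA$ with quotient $Q$. Since $\Hom(Q,\bS)=0$, inequality \eqref{E:kappa} gives $\kappa_s(Q)\le q:=\hom(\bS,Q)$. Now $Q$ contains a direct sum of $q$ simple objects of class $s$. Its preimage $T^+\subset E$ has $-x(T^+)=-x(T)+qa$. Therefore
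\[
-x'(T)=-x(T)+a\kappa_s(Q)-a\kappa_s(E)\le-x(T^+)-a\kappa_s(E).
\]
We also have $x'(E)=x(E)+a\kappa_s(E)$. Since $\cA=\cA'$, property \ref{H2} yields
\[
h_{\sigma'}(E)\le h_{\sigma_{t_1}}(E)-a\kappa_s(E).
\]
Summing with the weights $c_i$ proves (4).

The case $\phi^-(E_k)=0$ follows by reversing all arrows. Here $S$ is a stable quotient of $E_k$ of phase zero, $a=x(s)$, and again $(\xi,s)<0$. One takes $\cA=\cP[0,1)$, $x'=x-a\kappa_s$ and $\cA'=\cP_{\sigma'}(0,1]$, finds $\Hom(\bS,E_i)=0$, and uses the second formula in \ref{H2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:transport}]
By \ref{a} we have $(y_t,\xi)\ge0$, so $y_t^2$ is nondecreasing on $[0,1]$. After rescaling $y$ and $\xi$, we may assume that $y_t^2\ge1$.

Call $x$ \emph{normalized} at time $t$ if it is generic, $x^2=1$ and $(x,y_t)=0$. When $y_t$ is generic, we can normalize $x$ by a shear as in \ref{H3}, a rescaling, and an arbitrarily small perturbation. This keeps the $E_i$ in $\cP(0,1)$. Normalize at time zero, and let $h_0>0$ be the resulting value of $h$. Put
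\[
Y=\max_{0\le t\le1}(y_t,\xi),\qquad M=e^{Y+2}h_0,
\]
and choose an integer $N\ge2M^2$.

We pass through the intervals $[k/N,(k+1)/N]$ in turn. Suppose that at time $k/N$ the vector $x$ is normalized and $h=h_k\le e^{k(Y+2)/N}h_0$. Increase $t$ with $x$ fixed, using Lemma~\ref{L:cover}. Whenever some $E_i$ would leave $\cP(0,1)$ at a time $t<1$, apply Lemma~\ref{L:reflect} and continue from $\sigma'$.

\emph{The charge stays positive.}
By \ref{H1} and Lemma~\ref{L:reflect}(4), $h$ does not increase. Reflections preserve $x^2$ and $(x,y_t)$. Between reflections, $|\partial_t(x,y_t)|=|x(\xi)|\le h_k$. Thus $b=(x,y_t)$ satisfies
\begin{equation}\label{E:b}
|b|\le h_k/N,\qquad b^2\le1/(2N).
\end{equation}
So the Gram matrix of $x,y_t$ stays in a compact set of positive definite matrices.

\emph{There are finitely many reflections.}
Let $P$ denote the current plane. By \eqref{E:majorant} and Lemma~\ref{L:reflect}(3), the norms $\|v_i\|_P$ and $\|\xi\|_P$ are bounded throughout, and so is $\|s\|_P$ at each reflection. The integers $\kappa_s(v_i)$ are therefore bounded, and $\kappa_s(\xi)$ takes finitely many values, all positive. By Lemma~\ref{L:reflect}(4), the sum of $|x(s)|$ over all reflections is finite.

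A reflection preserves the Gram matrix and changes $x(v)$ by at most $2|x(s)|\,\|s\|_P\|v\|_P$. So it changes the norm $\|\cdot\|_P$ by a factor $e^{O(|x(s)|)}$. Between reflections, $\partial_t\log\|v\|_P=O(\|\xi\|_P)$. Hence all the norms $\|\cdot\|_P$ that occur are uniformly equivalent, and the classes $s$ lie in a finite subset of $\Lambda$. Each of them is orthogonal to $y_t$ for only one $t$, because $y_0$ is generic. So there are finitely many reflections, and we reach the time $(k+1)/N$.

\emph{The bound persists.}
If $k+1<N$, we normalize again. By \ref{H3} and \eqref{E:b}, the shear gives $h\le h_k(1+Y/N)$. The rescaling multiplies $h$ by at most $(1-1/(2N))^{-1/2}\le e^{1/N}$. We choose the perturbation so that it multiplies $h$ by at most $e^{1/N}$. Then $h_{k+1}\le e^{(Y+2)/N}h_k$, as required.

The part of the last interval after its last reflection is the desired path.
\end{proof}

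\subsection{Paths with prescribed massless objects}

\begin{thm}\label{T:realize}
Let $E_1,\dots,E_n$ be a Dynkin configuration and $k_1\ge\dots\ge k_n\ge1$ integers. There is a path at finite distance, with constant heart, along which each $E_i$ is stable of phase one and has mass proportional to $t^{-k_i}$. It is strongly quasi-convergent, and its associated filtration is
\[
\cD_{\ge\nu}=\langle E_i,\iota E_i:k_i\ge\nu\rangle\qquad(\nu\ge1).
\]
\end{thm}

\begin{proof}
Let $L\subset\Lambda$ be the saturation of the span of the $v_i$. It is negative definite, so $\Delta\cap L$ is finite. Call $\theta\in L_\bR$ \emph{steep} if all $\theta(v_i)$ are positive and $\theta(v_i)<\epsilon_0\theta(v_{i+1})$ for $i<n$. We fix $\epsilon_0<1$ so small that the following holds for every steep $\theta$. If $\delta\in\Delta\cap L$ and $v_m$ is the last basis vector occurring in $\delta$, then
\begin{equation}\label{E:steep}
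\theta(\delta)\ne0\qquad\text{and}\qquad|\theta(\delta)|>\theta(v_k)\quad\text{for all }k<m.
\end{equation}

\emph{Step 1: making the imaginary part vanish on $L$.}
Let $\sigma$ be as in Definition~\ref{D:Dynkin}. After a small rotation we have $E_i\in\cP_\sigma(0,1)$. Let $y=\Im Z$, and let $\eta$ be the projection of $y$ to $L^\perp$. Choose a steep $\theta$ with $\theta(v_i)<y(v_i)$ for all $i$, and consider the two segments
\[
y\rightsquigarrow\eta+\theta\rightsquigarrow\eta.
\]
Both satisfy \ref{a}. On each, the displacement $\xi\in L_\bR$ has $\chi(\xi,v_i)>0$ for all $i$. The matrix $(\chi(v_i,v_j))$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. Hence $\xi=\sum c_iv_i$ with all $c_i>0$.

For fixed $t<1$, the point $y_t$ of either segment is a surjective linear function of $(y,\theta)$. Vanishing on two independent classes is thus a condition of codimension two. So \ref{b} holds on both segments for almost all $(y,\theta)$. Likewise $\Lambda\cap\eta^\perp=L$ for almost all $y$. We perturb $\sigma$ and $\theta$ accordingly.

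Apply Proposition~\ref{P:transport} to the first segment. At its end the $E_i$ lie in $\cP[0,1]$, which equals $\cP(0,1)$ because $\eta+\theta$ is generic. We can therefore apply the proposition to the second segment. This gives a path with positive charges $x'+\ii y_t$, where $y_t=\eta+(1-t)\theta$, whose hearts contain the $E_i$ for $t<1$ close to $1$.

\emph{Step 2: placing the $E_i$ in phase one.}
Define $\theta_t\in L_\bR$ for $t\ge1$ by $\theta_t(v_i)=t^{-k_i}\theta(v_i)$. These vectors are bounded and steep, and $\theta_1=\theta$.

The set of $x$ such that $x+\ii\eta$ is positive has two convex components. Choose $\zeta\in L^\perp\cap\eta^\perp$ in the component of $x'$, with $\zeta^2$ so large that all $\zeta-\theta_t$ lie in this component. By \eqref{E:steep} and the equality $\Lambda\cap\eta^\perp=L$, the charges
\[
Z_t=\zeta-\theta_t+\ii\eta\qquad(t\ge1)
\]
vanish nowhere on $\Delta$.

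By Lemma~\ref{L:detour}, we may replace $x'$ by $\zeta-\theta$ in the path of Step~1. Its endpoint $\sigma_1=(Z_1,\cP)$ has $E_i\in\cP[0,1]$. Since $\eta(v_i)=0$, the HN factors of $E_i$ have phase $0$ or $1$. A stable $F\in\cP(0)$ has class in $L$ and $\theta(F)=-Z_1(F)<0$. It therefore has negative phase for $t<1$ close to $1$, and so $\Hom(E_i,F)=0$. Thus all $E_i$ lie in the finite length category $\cB=\cP(1)$. The classes of $\cB$ lie in $L$, and $\theta$ is positive on its nonzero objects.

\emph{Step 3: the simple objects of $\cB$.}
We show by induction on $k$ that $E_k$ is simple. A composition factor $S$ of $E_k$ has class in $\Delta\cap L$ and $\theta(S)\le\theta(v_k)$. By \eqref{E:steep}, its class lies in the span of $v_1,\dots,v_k$. By Lemma~\ref{L:bricks}(2), this span contains the class of at most one $\iota$-orbit of simple objects besides those of $E_1,\dots,E_{k-1}$.

By Definition~\ref{D:Dynkin}(2), every simple subobject and every simple quotient of $E_k$ belongs to this remaining orbit. So some nonzero map from $E_k$ to $E_k$ or $\iota E_k$ factors through a simple object. This map is an isomorphism, and hence $E_k$ is simple. Since the $v_i$ span $L_\bR$, Lemma~\ref{L:bricks}(2) shows that the $E_i$ and $\iota E_i$ are all the simple objects of $\cB$.

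\emph{Step 4: the path.}
Lift $Z_t$, for $t\ge1$, to a path starting at $\sigma_1$. It is at finite distance, with $Z_\infty=\zeta+\ii\eta$, so it is strongly quasi-convergent by Proposition~\ref{P:finite}. Its heart is constant by Lemma~\ref{L:heart}, and so $\cP_t(1)=\cB$ for all $t$. A stable object of positive order is killed by $\eta$, hence is a shift of some $E_i$ or $\iota E_i$. These have mass $\theta(v_i)t^{-k_i}$. The formula for $\cD_{\ge\nu}$ now follows from Theorem~\ref{T:criterion}.
\end{proof}

\section{Applications}\label{S:applications}

Any finite set of coherent sheaves on $X$ lies in the heart of some $\sigma\in\Stab^\dagger(X)$ with positive charge. Indeed, take the stability condition $\sigma_{\beta,\omega}$ of \cite{Br08,AB}, with $\omega$ ample, $\omega^2>2$, and $\beta\cdot\omega$ smaller than every HN slope of the given sheaves. The sheaves then lie in the torsion class that defines the tilted heart. The charge is positive by the Hodge index theorem; see \cite[\S\S5.2, 6.4]{RV}.

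\subsection{K3 surfaces}

\begin{proof}[Proof of Theorem~\ref{T:A}]
A spherical object in the heart of some $\sigma\in\Stab^\dagger(S)$ is a Dynkin configuration with $n=1$. By the preceding paragraph, this includes every spherical sheaf. Apply Theorem~\ref{T:realize}. The stability condition on the quotient is $\tau_0$.
\end{proof}

\subsection{Enriques surfaces}
By \cite[Prop.~3.5]{LNSZ}, every Enriques surface $T$ has an exceptional collection of ten line bundles that splits into mutually orthogonal blocks. Each block has the form
\[
L,\quad L(R_1),\quad\dots,\quad L(R_1+\dots+R_m),
\]
where $R_1,\dots,R_m$ is a possibly empty chain of $(-2)$-curves of type $A_m$. The Kuznetsov component $\Ku(T)$ is the semiorthogonal complement of this collection.

\begin{proof}[Proof of Theorem~\ref{T:D}]
Replace each block by $L,G_1,\dots,G_m$, where $G_j=L(R_1+\dots+R_j)|_{R_j}$. The $G_j$ are the successive quotients of the line bundles, so the triangulated hull does not change. We check that the resulting ten sheaves form a Dynkin configuration.

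Each sheaf has only scalar endomorphisms, $\iota G_j\cong G_j$, and $\Hom(L,\iota L)=H^0(\omega_T)=0$. There are no maps from $G_j$ to a line bundle, or to $G_{j'}$ for $j'\ne j$. Also $\Hom(L,G_j)=0$, because $(R_1+\dots+R_j)\cdot R_j<0$. For sheaves in different blocks, the required vanishing follows from orthogonality and Serre duality.

Finally, $\chi$ is symmetric, so the classes of an exceptional collection are orthonormal for $\chi$. Our ten classes form another basis of the lattice they span, so their Gram matrix is positive definite.

Theorem~\ref{T:realize}, with all $k_i=1$, now gives the path and a stability condition on $\Db(T)/\langle L_i,\iota L_i\rangle$. The projection functor identifies $\Db(T)/\langle L_i\rangle$ with $\Ku(T)$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{BPPW}
\bibitem[AB]{AB} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013).
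\bibitem[BDL]{BDL} A. Bapat, A. Deopurkar and A. Licata, \emph{Spherical objects and stability conditions on 2-CY quiver categories}, Math. Z. \textbf{303} (2023).
\bibitem[Ba]{Ba} A. Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. \textbf{13} (2009).
\bibitem[BB]{BB} A. Bayer and T. Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017).
\bibitem[Bo]{Bo} B. Bolognese, \emph{A local compactification of the Bridgeland stability manifold}, arXiv:2006.04189.
\bibitem[Br07]{Br07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).
\bibitem[Br08]{Br08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).
\bibitem[BPPW]{BPPW} N. Broomhead, D. Pauksztello, D. Ploog and J. Woolf, \emph{Partial compactification of stability manifolds by massless semistable objects}, arXiv:2208.03173.
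\bibitem[Ch]{Ch} T.-Y. Chou, \emph{Stability manifolds and resolutions of singularities}, arXiv:2611.21297.
\bibitem[FLL]{FLL} Y.-W. Fan, T.-J. Lee and C. Li, \emph{Contractibility of stability spaces of K3 categories I: A convexity criterion}, arXiv:2612.42107.
\bibitem[HLJR]{HLJR} D. Halpern-Leistner, J. Jiang and A.-A. Robotis, \emph{Quasi-convergence of stability conditions}, arXiv:2401.00600.
\bibitem[HLR]{HLR} D. Halpern-Leistner and A.-A. Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.
\bibitem[HW]{HW} W. Hara and M. Wemyss, \emph{Spherical and semibrick classifications}, preprint (2022).
\bibitem[KKO]{KKO} K. Kikuta, N. Koseki and G. Ouchi, \emph{Stability conditions on K3 surfaces via mass of spherical objects}, arXiv:2504.12253.
\bibitem[LL]{LL} C. Li and S. Liu, \emph{A note on spherical bundles on K3 surfaces}, arXiv:2310.10842.
\bibitem[LNSZ]{LNSZ} C. Li, H. Nuer, P. Stellari and X. Zhao, \emph{A refined derived Torelli theorem for Enriques surfaces}, Math. Ann. \textbf{379} (2021).
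\bibitem[Mu]{Mu} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.
\bibitem[Ou]{Ou} G. Ouchi, \emph{On entropy of spherical twists}, with an appendix by A. Bayer, arXiv:1705.01001.
\bibitem[RV]{RV} A.-A. Robotis and N. Vilches, \emph{Degenerate complex structures on surfaces and stability conditions}, arXiv:2610.40035.
\end{thebibliography}

\end{document}
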